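\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Exc}{\mathcal{E}}
\newcommand{\EXP}{\mathbf{E}}
\newcommand{\PROB}{\mathbf{P}}
\newcommand{\IND}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bfseries A short proof of the rate of convergence\\[1mm]
of a Transformer classifier}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\\
The least squares Transformer classifier of Gurevych, Kohler and \c{S}ahin is
considered. A short proof is given that its misclassification probability
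approaches the optimal one at a dimension-free rate under a hierarchical
composition model. The encoder is used to run a program of constant length, which
has to be executed correctly only at the sample points, and its rounded outputs
are counted directly. The proof is self-contained and needs neither spline theory
nor VC theory. For fixed depth it improves the factor $(\log n)^3$ to
$(\log n)^{3/2}$. The original statement also admits smoothness below one, which
its proof does not treat. It is shown that the statement is false in that range,
and a corrected bound is given.

\section{Introduction}
\label{se1}

Transformers, introduced by Vaswani et al.\ (2017), are the standard architecture
for classifying text. Since a text is a very high-dimensional object, one would
like to know when they can be learned at a rate which does not deteriorate with
the dimension. For feedforward networks this is possible if the target is composed
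of functions of few variables, cf.\ Bauer and Kohler (2019), Schmidt-Hieber (2020)
and Kohler and Langer (2021). Gurevych, Kohler and \c{S}ahin (2021), abbreviated
GKS below, obtained such a result for a Transformer encoder. The purpose of this
paper is to give a simpler proof of their theorem.

The setting is as follows. A text consists of $l$ tokens from $\R^d$ and carries a
label from $\{0,1\}$. We observe independent copies
$\D_n=((X_1,Y_1),\dots,(X_n,Y_n))$ of a random pair
$(X,Y)\in\R^{d\cdot l}\times\{0,1\}$. The a posteriori probability is
$m(x)=\PROB\{Y=1|X=x\}$, and $\eta^*(x)=\IND\{m(x)>1/2\}$ is the Bayes rule. If
$\eta_n$ is a classifier built from $\D_n$, conditioning on $X$ and $\D_n$ gives
\begin{align}
\Exc(\eta_n)&:=\PROB\{\eta_n(X)\ne Y\}
-\min_{\eta:\R^{d\cdot l}\to\{0,1\}}\PROB\{\eta(X)\ne Y\}\nonumber\\
&\phantom{:}=\EXP\big\{|2m(X)-1|\cdot\IND\{\eta_n(X)\ne\eta^*(X)\}\big\}.
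\label{eq:excess}
\end{align}
The assumptions on $m$ are expressed by the next two definitions.

\begin{definition}
\label{de1}
Let $p>0$ and let $q$ be the largest integer less than $p$. A function
$g:\R^K\to\R$ is $(p,C)$-smooth if its partial derivatives of order $q$ exist and
are H\"older continuous with exponent $p-q$ and constant $C$.
\end{definition}

\begin{definition}[Kohler and Langer (2021)]
\label{de2}
Let $\PP\subseteq(0,\infty)\times\N$. The hierarchical composition models of
level $0$ with constraint $\PP$ are the coordinate functions on $\R^{d\cdot l}$.
Those of level $\kappa\ge1$ are the functions $g(f_1,\dots,f_K)$, where
$f_1,\dots,f_K$ are such models of level $\kappa-1$ and $g:\R^K\to\R$ is
$(p,C)$-smooth for some $(p,K)\in\PP$ and $C>0$. We say that $g$ is used on
level $\kappa$.
\end{definition}

Theorem 1 of GKS asserts that their classifier satisfies
\begin{equation}
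\label{eq:gks}
\Exc(\eta_n)\le c_1\cdot(\log n)^3\cdot\max_{(p,K)\in\PP}n^{-\frac{p}{2p+K}}
\end{equation}
for large $n$, if $X$ is bounded, $\PP$ is finite and $m$ is a hierarchical
composition model with constraint $\PP$. Their proof assumes in addition (in their
Theorem 2) that $\PP\subseteq[1,\infty)\times\N$ and that all functions $g$ are
globally Lipschitz continuous with bounded derivatives. We prove \eqref{eq:gks},
for the same classifier with the same parameters, for every finite
$\PP\subseteq[1,\infty)\times\N$ and with no further condition on the functions
$g$. These are all the sets $\PP$ for which the assertion is true: for any other
$\PP$ we show that it fails for every classifier.

The proof rests on three observations. First, a least squares estimate sees its
competitors only at the sample points, and on a finite set a ReLU layer computes
step functions exactly. So we may compare the estimate with a
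\emph{discontinuous} piecewise Taylor polynomial, whose evaluation takes a
constant number of table look-ups and multiplications. Second, if all tokens hold
the same intermediate results, then an attention head multiplies two of them
whichever token it selects. Third, rounding the output of the network does not
change the classifier, so it suffices to count rounded outputs.

\subsection{Notation}
We write $\IND\{\cdot\}$ for an indicator, $e_j$ for the $j$-th unit vector of
$\R^l$, and $\sigma(t)=\max\{t,0\}$, applied to vectors componentwise. The number
of nonzero entries of $\theta$ is $\|\theta\|_0$. The positive constants
$c_1,c_2,\dots$ may depend on $d$, $l$, $\PP$, $m$ and the bound on $X$, but not
on $n$ or on the size of the network. For $t\in\R$ we set
\[
[t]=\frac1{2n}\sum_{k=1}^{2n}\IND\Big\{t\ge\frac{k}{2n}\Big\}.
\]
This is $t$, truncated to the unit interval and rounded down to a multiple of
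$1/(2n)$.

\subsection{Outline}
Section \ref{se2} recalls the classifier and Section \ref{se3} states the results.
Section \ref{se4} relates the argument to earlier work. All proofs are in
Section \ref{se5}.

\section{Definition of the Transformer classifier}
\label{se2}

The encoder of GKS has $N$ pairs of layers, $h$ attention heads, queries and keys
of dimension $d_k$, and $d_{ff}$ hidden neurons per feedforward layer. For a
further parameter $I\in\N$ put $d_v=I\cdot(d+l+4)$ and $d_{model}=h\cdot d_v$.
Given $x=(x_1,\dots,x_l)\in\R^{d\cdot l}$, token $j$ is represented by the vector
$z_{0,j}\in\R^{d_{model}}$ made of $h\cdot I$ consecutive copies of
\begin{equation}
\label{eq:code}
(x_j,\,1,\,e_j,\,0,\,1,\,0)\in\R^{d+l+4}.
\end{equation}
In the $r$-th pair of layers, head $s$ computes the scores
\[
a_{r,s,i,j}=\langle W_{Q,r,s}\,z_{r-1,i},\;W_{K,r,s}\,z_{r-1,j}\rangle
\qquad(i,j=1,\dots,l)
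\]
and selects for token $i$ an index $\hat\jmath=\hat\jmath(r,s,i)$ maximizing
$a_{r,s,i,j}$ over $j$. Ties are broken by any fixed rule depending only on the
set of maximizers. The tokens are then updated by
\begin{align*}
y_{r,i}&=z_{r-1,i}+\big(a_{r,s,i,\hat\jmath}\cdot
W_{V,r,s}\,z_{r-1,\hat\jmath}\big)_{s=1,\dots,h},\\
z_{r,i}&=y_{r,i}+W_{r,2}\,\sigma(W_{r,1}\,y_{r,i}+b_{r,1})+b_{r,2}.
\end{align*}
Here $W_{Q,r,s},W_{K,r,s}\in\R^{d_k\times d_{model}}$,
$W_{V,r,s}\in\R^{d_v\times d_{model}}$,
$W_{r,1},W_{r,2}^\top\in\R^{d_{ff}\times d_{model}}$, $b_{r,1}\in\R^{d_{ff}}$ and
$b_{r,2}\in\R^{d_{model}}$. Thus head $s$ writes to the components
$(s-1)d_v+1,\dots,s\,d_v$. The output is
\[
f_\theta(x)=\langle w,(z_{N,1},\dots,z_{N,l})\rangle+b,
\]
where $\theta$ lists the entries of all weight matrices and bias vectors together
with $w\in\R^{l\cdot d_{model}}$ and $b\in\R$. Let
$\F_L=\{f_\theta:\|\theta\|_0\le L\}$. For a sparsity index $L_n$ the classifier is
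\begin{equation}
\label{eq:est}
\eta_n(x)=\IND\{m_n(x)\ge1/2\},\qquad
m_n=\arg\min_{f\in\F_{L_n}}\frac1n\sum_{i=1}^n|Y_i-f(X_i)|^2 .
\end{equation}
We only use that $m_n$ is chosen measurably and attains the infimum up to $1/n$.

\section{Main result}
\label{se3}

\begin{theorem}
\label{th1}
Let $A>0$ and let $(X,Y)$ take values in $[-A,A]^{d\cdot l}\times\{0,1\}$. Let
$m$ be a hierarchical composition model of some level $\kappa$ with a finite
constraint $\PP\subseteq(0,\infty)\times\N$. Suppose that
$\PP\subseteq[1,\infty)\times\N$ or, more generally, that
\begin{equation}
\label{eq:lip}
\text{the functions used on levels $2,\dots,\kappa$ are Lipschitz on bounded sets.}
\end{equation}
Let $h$, $I$ and $L_n$ be, in this order, the numbers
\[
\max_{(p,K)\in\PP}n^{\frac K{2p+K}},\qquad \log n,\qquad
(\log n)^2\cdot\max_{(p,K)\in\PP}p\cdot\max_{(p,K)\in\PP}K\cdot
\max_{(p,K)\in\PP}n^{\frac K{2p+K}},
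\]
rounded to integers. There are $N_0,n_0\in\N$ such that for all $n\ge n_0$,
$N\ge N_0$, $d_k\ge1$ and $d_{ff}\ge2h$ the classifier \eqref{eq:est} satisfies
\[
\Exc(\eta_n)\le c_2\cdot\log n\cdot\sqrt{N\cdot(N+\log n)}\cdot
\max_{(p,K)\in\PP}n^{-\frac p{2p+K}}.
\]
\end{theorem}

\begin{remark}
For fixed $N\ge N_0$ this is \eqref{eq:gks} with $(\log n)^{3/2}$ in place of
$(\log n)^3$. The bound \eqref{eq:gks} itself holds uniformly for
$N_0\le N\le(\log n)^2$. No upper bound on $d_k$ or $d_{ff}$ is needed.
\end{remark}

If $\PP$ contains a smoothness below one, then \eqref{eq:lip} cannot be omitted,
whatever classifier is used. The following result plays no role in the proof of
Theorem \ref{th1}.

\begin{theorem}
\label{th2}
Let $A,\beta>0$ and let $\PP$ contain a pair $(p,K)$ with $p<1$. For every
sequence of classifiers $\eta_n$ there is a distribution on
$[-A,A]^{d\cdot l}\times\{0,1\}$ such that $m$ is a hierarchical composition model
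of finite level with constraint $\PP$ and
$\limsup_{n\to\infty}n^\beta\cdot\Exc(\eta_n)=\infty$.
\end{theorem}

Remark \ref{re:holder} below gives the bound which remains valid without
\eqref{eq:lip}.

\section{Comparison with earlier proofs}
\label{se4}

GKS let each of the $h$ heads build one basis function of a tensor product spline
space in the first token. This requires steering the attention by large constants,
removing these constants again and clearing the storage after each factor (their
Lemmas 1--7). They then quote an approximation theorem for splines. For the
stochastic error they bound a VC dimension (their Lemmas 9--11), convert it into a
covering number, and quote an oracle inequality. Kohler and Krzy\.zak (2024)
extend this approach to gradient descent, under the assumption $p\ge1$. Below,
Lemmas \ref{le1} and \ref{le2} replace the first chain of arguments and Lemmas
\ref{le3}--\ref{le5} replace the second, in both cases including the quoted
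results.

Several ingredients are borrowed. Multiplication by means of an attention score is
the idea of GKS. Transformers are viewed as machines running programs in Weiss,
Goldberg and Yahav (2021) and Giannou et al.\ (2023), and are related to arithmetic
circuits in Ehrmuth and Strieker (2026). Looking up Taylor coefficients by the
number of a grid cell is the method of Lu et al.\ (2021) for ReLU networks; Lai and
Sun (2026) give a related construction for softmax Transformers. Both papers have
to control the network near the cell boundaries, a step which disappears when only
finitely many inputs matter.

Counting layer by layer goes back to Bartlett, Maiorov and Meir (1998). It is
applied to Transformers by GKS and by Yang, Srebro and Li (2026). Lemma \ref{le3}
is a weak form of the bound of Warren (1968), and we prove it by the critical point
method of real algebraic geometry, cf.\ Basu, Pollack and Roy (2006). Lemma
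\ref{le5} uses symmetrization with a quadratic offset as in Liang, Rakhlin and
Sridharan (2015). That smoothness below one slows down the minimax rate for
compositions is known from Schmidt-Hieber (2020). Theorem \ref{th2} combines this
effect with the usual randomization argument for a single distribution, cf.\
Chapter 7 of Devroye, Gy\"orfi and Lugosi (1996).

\section{Proofs}
\label{se5}

Throughout we set $\rho=\min_{(p,K)\in\PP}p/K$ and
\[
R_n(f)=\frac1n\sum_{i=1}^n\big(|Y_i-f(X_i)|^2-|Y_i-m(X_i)|^2\big).
\]
For a fixed function $f$ which is bounded on $[-A,A]^{d\cdot l}$ we have
$\EXP R_n(f)=\EXP|f(X)-m(X)|^2$.

\subsection{Proof of Theorem \ref{th1}}

Up to rounding, $h=n^{1/(2\rho+1)}$, and the maximum in the assertion equals
$n^{-\rho/(2\rho+1)}$. Lemma \ref{le2} below provides a nonrandom function
$\tilde m$ with $|\tilde m-m|\le c_3h^{-\rho}$ on $[-A,A]^{d\cdot l}$, computed by
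a program whose length is at most a constant $T$. Put $N_0=T$ and let $n$ be so
large that $h\ge T$, $L_n\ge6T^2h$ and $h,I,L_n\le n$.

By Lemma \ref{le1}, for every sample some $f\in\F_{L_n}$ agrees with $\tilde m$ at
$X_1,\dots,X_n$. Hence $R_n(m_n)\le R_n(\tilde m)+1/n$. Truncation to the unit
interval does not increase a squared error $|Y_i-m_n(X_i)|^2$, and the subsequent
rounding increases it by at most $1/n$. Therefore
\[
\EXP R_n([m_n])\le\EXP R_n(\tilde m)+\frac2n\le c_3^2\,h^{-2\rho}+\frac2n .
\]
We apply Lemma \ref{le5} to the class $\{[f]:f\in\F_{L_n}\}$, whose value vectors
are counted in Lemma \ref{le4}, and get
\begin{align*}
\EXP\big|[m_n(X)]-m(X)\big|^2
&\le4c_3^2\,h^{-2\rho}+\frac{8+64\,c_4\,L_n\,N(N+\log n)}n\\
&\le c_5\,(\log n)^2\,N(N+\log n)\,n^{-\frac{2\rho}{2\rho+1}}.
\end{align*}
Finally, $\eta_n(x)=1$ if and only if $[m_n(x)]\ge1/2$. So
$\eta_n(x)\ne\eta^*(x)$ implies $|m(x)-1/2|\le|[m_n(x)]-m(x)|$, and
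\eqref{eq:excess} yields
$\Exc(\eta_n)\le2\,\big(\EXP|[m_n(X)]-m(X)|^2\big)^{1/2}$. \qed

\subsection{Approximation of hierarchical composition models by Transformer
networks}

\begin{definition}
\label{de3}
An $h$-program of length $T$ is a sequence of functions
$u_1,\dots,u_T:\R^{d\cdot l}\to\R$ in which each $u_t$ is
\begin{itemize}
\item an input, $u_t(x)=x_j^{(k)}$ for some $j$ and $k$, or
\item a product, $u_t=\lambda\cdot\mu$, or
\item a look-up, $u_t=\gamma_0+\sum_{k=1}^h\gamma_k\cdot\IND\{\lambda\ge\tau_k\}$
with $\gamma_k,\tau_k\in\R$.
\end{itemize}
Here $\lambda$ and $\mu$ are linear combinations of $1,u_1,\dots,u_{t-1}$. The
program computes $u_T$.
\end{definition}

Our first lemma says that one pair of layers executes one instruction.

\begin{lemma}
\label{le1}
Let $u_1,\dots,u_T$ be an $h$-program, and assume $h,N\ge T$ and $d_{ff}\ge2h$.
For every finite set $\mathcal X\subseteq\R^{d\cdot l}$ there is $\theta$ with
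$\|\theta\|_0\le6T^2h$ and $f_\theta=u_T$ on $\mathcal X$.
\end{lemma}

\begin{proof}
Call component $t\cdot d_v$ of a token its register $t$. It is initially zero by
\eqref{eq:code}, and head $t$ can write to it. We let the $t$-th pair of layers
add $u_t(x)$ to register $t$ of \emph{every} token, for all $x\in\mathcal X$, and
change nothing else. Suppose this has been achieved for $1,\dots,t-1$. Since each
token contains the constant $1$, the values $\lambda(x)$ and $\mu(x)$ can then be
read off from any token by linear forms with at most $T$ nonzero coefficients.

All weights not mentioned below are zero; a head or layer with zero weights
changes nothing. Queries and keys have only one nonzero component, and values are
nonzero only in the component belonging to register $t$.

\emph{Input.} In head $t$ give token $i$ the query $1$, the key $\IND\{i=j\}$ and
the value $x_i^{(k)}$, all of which are components of \eqref{eq:code}. Every token
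selects token $j$, with score $1$, and receives $x_j^{(k)}$.

\emph{Product.} In head $t$ give each token the query $\lambda(x)$, the key
$\mu(x)$ and the value $1$. All scores equal $\lambda(x)\mu(x)$, so every token
receives this number.

\emph{Look-up.} For $B>0$ the identity
\[
\IND\{v\ge\tau\}=\sigma\big(B(v-\tau)+1\big)-\sigma\big(B(v-\tau)\big)
\]
holds unless $\tau-1/B<v<\tau$. For large $B$ it therefore holds for all the
finitely many pairs $(v,\tau)=(\lambda(x),\tau_k)$ with $x\in\mathcal X$. So the
feedforward layer computes $u_t$ on $\mathcal X$ with $2h$ neurons.

No instruction needs more than $2h(T+1)+1\le5Th$ nonzero weights. One nonzero
entry of $w$ reads out register $T$.
\end{proof}

The Transformer does not appear in the remaining part of the approximation.

\begin{lemma}
\label{le2}
Let $m$ be as in Theorem \ref{th1}. There are constants $T$ and $c_3$ such that
for every $h\in\N$ some $h$-program of length at most $T$ computes a function
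$\tilde m$ with $|\tilde m-m|\le c_3h^{-\rho}$ on $[-A,A]^{d\cdot l}$.
\end{lemma}

\begin{proof}
We use induction on the level. A model of level $0$ is an input and is computed
exactly. Let $m=g(f)$, where $f=(f_1,\dots,f_K)$ and $g$ is $(p,C)$-smooth, and
concatenate the programs for the approximations
$\tilde f=(\tilde f_1,\dots,\tilde f_K)$. As $f$ is continuous, there is $R>0$,
independent of $h$, such that $f$ and $\tilde f$ map $[-A,A]^{d\cdot l}$ into
$[-R,R)^K$.

Put $M=\lfloor h^{1/K}\rfloor\ge h^{1/K}/2$. Split $[-R,R)$ into $M$ half-open
intervals of equal length, and let $\iota(t)\in\{0,\dots,M-1\}$ be the number of
the interval containing $t$. The resulting $M^K\le h$ cubes of $[-R,R)^K$ are
numbered by
\[
\nu(v)=\sum_{k=1}^KM^{k-1}\,\iota(v_k).
\]
On each cube replace $g$ by its Taylor polynomial of degree $q$ about the centre,
with $q$ as in Definition \ref{de1}. Expanded in monomials, this gives a function
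\[
\tilde g(v)=\sum_{\alpha_1+\dots+\alpha_K\le q}
\varphi_\alpha(\nu(v))\cdot v_1^{\alpha_1}\cdots v_K^{\alpha_K},
\]
and Taylor's formula shows $|\tilde g-g|\le c_6M^{-p}\le c_7h^{-\rho}$ on
$[-R,R)^K$.

Each $\iota(v_k)$ is one look-up. So is each $\varphi_\alpha(\nu(v))$, because
$\nu$ is linear in the $\iota(v_k)$ and takes at most $h$ values. The rest
consists of products and sums, a sum being a product with $\mu=1$. Hence the
number of further instructions needed for $\tilde m=\tilde g(\tilde f)$ depends
only on $K$ and $q$. On $[-A,A]^{d\cdot l}$ we have
\begin{equation}
\label{eq:comp}
|\tilde m-m|\le c_7h^{-\rho}+|g(\tilde f)-g(f)|.
\end{equation}
On level $1$ the last term vanishes. On higher levels it is at most
$c_8h^{-\rho}$ by \eqref{eq:lip} and the induction hypothesis.
\end{proof}

\begin{remark}
\label{re:holder}
Without \eqref{eq:lip}, every $g$ is still H\"older continuous on bounded sets
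with exponent $p_0=\min\{1,\min_{(p,K)\in\PP}p\}$. Then \eqref{eq:comp} gives by
induction an error of order $h^{-\rho\,p_0^{\kappa-1}}$ on level $\kappa\ge1$.
Since \eqref{eq:lip} is used nowhere else, Theorem \ref{th1} holds for every finite
$\PP\subseteq(0,\infty)\times\N$ without this condition, if
$c_9\,h^{-\rho\,p_0^{\kappa-1}}$ is added to the bound.
\end{remark}

\subsection{A bound on the number of rounded outputs}

A crude version of Warren's bound is enough for us, and it has a short proof.

\begin{lemma}
\label{le3}
If $P_1,\dots,P_M$ are polynomials of degree at most $D$ on $\R^L$, then the vector
$(\IND\{P_i(\theta)\ge0\})_{i=1,\dots,M}$ takes at most $(2MD+1)^L$ values.
\end{lemma}

\begin{proof}
Choose one point for each value. After adding a small positive constant to all
$P_i$, the vectors at these points are unchanged and no $P_i$ vanishes there. Put
$J=2MD$ and
\[
F(\theta)=\prod_{i=1}^MP_i(\theta)^2-\varepsilon\sum_{j=1}^L\theta_j^{J+2},
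\]
with $\varepsilon>0$ so small that $F>0$ at the chosen points. Let $\theta^*$ be
one of them. Since $F(\theta)\to-\infty$ as $\|\theta\|\to\infty$, $F$ attains a
maximum on $\{\theta:P_i(\theta)P_i(\theta^*)\ge0\text{ for all }i\}$. The maximum
is positive, so no $P_i$ vanishes at the maximizer. It is thus a critical point of
$F$ at which the $P_i$ have the same signs as at $\theta^*$, and it suffices to
count critical points.

On the set of critical points, $\partial F/\partial\theta_j=0$ expresses
$\theta_j^{J+1}$ as a polynomial of smaller total degree. By repeated substitution,
every polynomial agrees on this set with a linear combination of the $(J+1)^L$
monomials whose exponents are all at most $J$. As polynomials interpolate arbitrary
values at finitely many points, the set has at most $(J+1)^L$ elements.
\end{proof}

\begin{lemma}
\label{le4}
Let $n\ge2$, $h,I,L\le n$ and $\xi_1,\dots,\xi_n\in\R^{d\cdot l}$. The number $S$
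of vectors $([f(\xi_1)],\dots,[f(\xi_n)])$ with $f\in\F_L$ satisfies
$\log S\le c_4\,L\,N(N+\log n)$.
\end{lemma}

\begin{proof}
A hidden neuron with no nonzero outgoing weight can be deleted, and so can a zero
row of $W_{Q,r,s}$ together with the same row of $W_{K,r,s}$. We may therefore
assume $d_k,d_{ff}\le L\le n$. The network then has at most $Nn^{c_{10}}$ weights,
and there are at most $(Nn^{c_{10}})^L$ ways to choose $L$ positions, repetitions
allowed, outside which all weights vanish. Fix such a choice and regard $\theta$
as a point of $\R^L$.

Evaluate the network on all $n$ inputs in parallel. Apart from additions and
multiplications, this takes $2N+1$ successive rounds of tests whether a number is
nonnegative:
\begin{itemize}
\item In attention layer $r$ we test all $a_{r,s,i,j}-a_{r,s,i,j'}$. This
determines the indices $\hat\jmath$.
\item In feedforward layer $r$ we test all arguments of $\sigma$. This determines
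where $\sigma$ acts as the identity and where as zero.
\item At the end we test all $f_\theta(\xi_i)-k/(2n)$ with $1\le k\le2n$. This
determines the rounded outputs.
\end{itemize}
Each round has at most $M=2l^3n^2$ tests. Once the answers of the earlier rounds
are fixed, the numbers tested in a round are given by fixed polynomials in
$\theta$. If $z_{r-1}$ has degree at most $D$, then the scores, $y_r$ and $z_r$ have
degrees at most $2D+2$, $3D+3$ and $3D+5$. As $z_0$ has degree $0$, the degree of
$z_r$ is less than $6^r$, and all tested polynomials have degree at most $6^N$.

By Lemma \ref{le3}, each round multiplies the number of possible sequences of
answers by at most $(2M6^N+1)^L$. Hence
$S\le(Nn^{c_{10}})^L\cdot(2M6^N+1)^{(2N+1)L}$, and we take logarithms.
\end{proof}

\subsection{A bound on the $L_2$ error}

\begin{lemma}
\label{le5}
Let $\G$ be a class of functions $\R^{d\cdot l}\to[0,1]$ which has at most $S$
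different value vectors on any $n$ points.\footnote{The maxima in the proof are
assumed to be measurable. In our application they are: the functions take values
in a fixed finite set, and the tuples of points on which a given value vector
occurs form a projection of a Borel set, which is universally measurable.}
Every $\hat f\in\G$ chosen on the basis of $\D_n$ satisfies
\[
\EXP|\hat f(X)-m(X)|^2\le4\,\EXP R_n(\hat f)+\frac{64\log S}n .
\]
\end{lemma}

\begin{proof}
For $z=(x,y)$ put $\Delta_f(z)=|f(x)-m(x)|^2$ and
\begin{align*}
U_f(z)&=|y-f(x)|^2-|y-m(x)|^2-\tfrac12\Delta_f(z)\\
&=(f(x)-m(x))\cdot\big(\tfrac12f(x)+\tfrac32m(x)-2y\big).
\end{align*}
Then $U_f^2\le4\Delta_f$ whenever $y,m(x)\in[0,1]$. Let $Z_i=(X_i,Y_i)$, let
$Z_1',\dots,Z_n'$ be an independent copy of the sample, and set
\[
H(f)=\sum_{i=1}^n\Big(U_f(Z_i')-U_f(Z_i)
-\tfrac14\Delta_f(Z_i')-\tfrac14\Delta_f(Z_i)\Big).
\]
In $H(\hat f)$ the terms with $Z_i'$ have total expectation
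$\frac n4\EXP|\hat f(X)-m(X)|^2$, and the terms with $Z_i$ sum to at least
$-nR_n(\hat f)$. It therefore suffices to show
$\EXP\max_{f\in\G}H(f)\le16\log S$.

Exchanging $Z_i$ and $Z_i'$ preserves the joint distribution. So we may multiply
the differences $U_f(Z_i')-U_f(Z_i)$ by independent uniform signs $\varepsilon_i$.
We then separate the two samples and use $\Delta_f\ge U_f^2/4$. With
$t_{f,i}=U_f(Z_i)/8$ this gives
\begin{align*}
\EXP\max_{f\in\G}H(f)
&\le2\,\EXP\max_{f\in\G}\sum_{i=1}^n
\Big(\varepsilon_iU_f(Z_i)-\frac{U_f(Z_i)^2}{16}\Big)\\
&=16\,\EXP\max_{f\in\G}\sum_{i=1}^n
\Big(\varepsilon_it_{f,i}-\frac{t_{f,i}^2}2\Big).
\end{align*}
Given $\D_n$, the last maximum is over at most $S$ sums. The exponential of each
has conditional expectation at most $1$, because $\cosh t\le e^{t^2/2}$. By
Jensen's inequality the expected maximum is at most $\log S$.
\end{proof}

This completes the proof of Theorem \ref{th1}.

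\subsection{Proof of Theorem \ref{th2}}

Choose $j\in\N$ such that $\varepsilon=p^j$ satisfies $\varepsilon\le1/2$ and
$3\varepsilon<\beta$. Let $X$ take the value $\xi_k=(A/k,0,\dots,0)$ with
probability
\[
\pi_k=k^{-\varepsilon}-(k+1)^{-\varepsilon}\le\frac1{2k}\qquad(k\in\N).
\]
For $\omega\in\{-1,1\}^\N$ let $g_\omega:\R\to[-1,1]$ interpolate the values
$g_\omega(A/k)=\omega_k/k^2$ linearly, vanish on $(-\infty,0]$ and be constant on
$[A,\infty)$. It is bounded and has Lipschitz constant at most $3/A$, so it is
$(p,C)$-smooth for some $C$. The function $\psi(t)=\sgn(t)|t|^p$ is
$(p,2)$-smooth. A function of one variable can be regarded as a function of $K$
variables. Hence, with $j$ copies of $\psi$,
\[
m_\omega(x)=\tfrac12+\tfrac12\,(\psi\circ\dots\circ\psi\circ g_\omega)(x_1^{(1)})
\]
is a hierarchical composition model of level $j+1$ with values in $[0,1]$. It
satisfies $2m_\omega(\xi_k)-1=\omega_kk^{-2\varepsilon}$.

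Take $m=m_\omega$ and let $r_{n,k}(\omega)$ be the probability that
$2\eta_n(\xi_k)-1\ne\omega_k$. By \eqref{eq:excess} we have
$\Exc(\eta_n)\ge b_nV_n(\omega)$, where
\[
b_n=\sum_{k\ge n}\pi_kk^{-2\varepsilon},\qquad
V_n(\omega)=\frac1{b_n}\sum_{k\ge n}\pi_kk^{-2\varepsilon}\,r_{n,k}(\omega)\in[0,1].
\]
The terms with $n\le k<2n$ show that
$b_n\ge(2n)^{-2\varepsilon}(n^{-\varepsilon}-(2n)^{-\varepsilon})$, so
$n^\beta b_n\to\infty$.

Now draw the $\omega_k$ independently and uniformly. For $k\ge n$ the point
$\xi_k$ is missing from the sample with probability at least $1-n\pi_k\ge1/2$, and
given this event $\omega_k$ is uniform and independent of the data. Thus
$r_{n,k}(\omega)$, and with it $V_n(\omega)$, has mean at least $1/4$. By dominated
convergence there is an $\omega$ for which $V_n(\omega)$ does not tend to zero. For
this $\omega$ we get $\limsup_{n\to\infty}n^\beta\,\Exc(\eta_n)=\infty$. \qed

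\begin{thebibliography}{99}

\bibitem{BMM98}
Bartlett, P. L., Maiorov, V., and Meir, R. (1998). Almost linear VC-dimension
bounds for piecewise polynomial networks. \textit{Neural Computation},
\textbf{10}, pp. 2159--2173.

\bibitem{BPR06}
Basu, S., Pollack, R., and Roy, M.-F. (2006). \textit{Algorithms in Real Algebraic
Geometry}. Second edition, Springer.

\bibitem{BK19}
Bauer, B., and Kohler, M. (2019). On deep learning as a remedy for the curse of
dimensionality in nonparametric regression. \textit{Annals of Statistics},
\textbf{47}, pp. 2261--2285.

\bibitem{DGL96}
Devroye, L., Gy\"orfi, L., and Lugosi, G. (1996). \textit{A Probabilistic Theory of
Pattern Recognition}. Springer.

\bibitem{ES26}
Ehrmuth, L., and Strieker, L. (2026). Average attention Transformers and arithmetic
circuits. arXiv: 2605.04683.

\bibitem{Gi23}
Giannou, A., Rajput, S., Sohn, J., Lee, K., Lee, J. D., and Papailiopoulos, D.
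(2023). Looped Transformers as programmable computers. In \textit{Proceedings of
the 40th International Conference on Machine Learning}.

\bibitem{GKS21}
Gurevych, I., Kohler, M., and \c{S}ahin, G. G. (2021). On the rate of convergence
of a classifier based on a Transformer encoder. arXiv: 2111.14574. Published in
\textit{IEEE Transactions on Information Theory}, \textbf{68} (2022),
pp. 8139--8155. All statements and numbers cited here refer to the arXiv version of
November 2021.

\bibitem{KK24}
Kohler, M., and Krzy\.zak, A. (2024). On the rate of convergence of an
over-parametrized Transformer classifier learned by gradient descent.
arXiv: 2312.17007.

\bibitem{KL21}
Kohler, M., and Langer, S. (2021). On the rate of convergence of fully connected
deep neural network regression estimates. \textit{Annals of Statistics},
\textbf{49}, pp. 2231--2249.

\bibitem{LS26}
Lai, Y., and Sun, D. (2026). Standard Transformers achieve the minimax rate in
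nonparametric regression with $C^{s,\lambda}$ targets. arXiv: 2602.20555.

\bibitem{LRS15}
Liang, T., Rakhlin, A., and Sridharan, K. (2015). Learning with square loss:
localization through offset Rademacher complexity. In \textit{Proceedings of the
28th Conference on Learning Theory}. arXiv: 1502.06134.

\bibitem{LSYZ21}
Lu, J., Shen, Z., Yang, H., and Zhang, S. (2021). Deep network approximation for
smooth functions. \textit{SIAM Journal on Mathematical Analysis}, \textbf{53},
pp. 5465--5506.

\bibitem{SH20}
Schmidt-Hieber, J. (2020). Nonparametric regression using deep neural networks with
ReLU activation function. \textit{Annals of Statistics}, \textbf{48},
pp. 1875--1897.

\bibitem{Va17}
Vaswani, A., Shazeer, N., Parmar, N., Uszkoreit, J., Jones, L., Gomez, A., Kaiser,
L., and Polosukhin, I. (2017). Attention is all you need. arXiv: 1706.03762.

\bibitem{Wa68}
Warren, H. E. (1968). Lower bounds for approximation by nonlinear manifolds.
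\textit{Transactions of the American Mathematical Society}, \textbf{133},
pp. 167--178.

\bibitem{WGY21}
Weiss, G., Goldberg, Y., and Yahav, E. (2021). Thinking like Transformers. In
\textit{Proceedings of the 38th International Conference on Machine Learning}.

\bibitem{YSL26}
Yang, C., Srebro, N., and Li, Z. (2026). Tight sample complexity of Transformers.
arXiv: 2606.09731.

\end{thebibliography}
\end{document}
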